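\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\on\operatorname
\let\ka\kappa
\let\la\lambda
\let\La\Lambda
\let\phi\varphi
\let\si\sigma
\let\om\omega
\let\Om\Omega
\let\der\partial
\let\ox\otimes
\let\ge\geqslant
\let\le\leqslant
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\A{{\mathbb A}}
\def\OO{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\slt{{\mathfrak{sl}_2}}
\def\dR{{\mathrm{dR}}}
\def\Hig{{\mathrm{Hig}}}
\def\rel{{\mathrm{rel}}}
\def\dv{\operatorname{div}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

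\begin{document}

\title[Jordan Form of $p$-Curvature for the KZ Connection]
{Jordan Form of $p$-Curvature Operators\\
and Flat Sections of the KZ Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the KZ connection associated with finite-dimensional modules over any simple Lie algebra. For all sufficiently large $p$, we determine its $p$-curvature operators up to simultaneous conjugation, at every point and for every value of the parameter $\ka$. If $\ka\notin\F_p$, they are a multiple of the Frobenius twisted Gaudin Hamiltonians. If $\ka\in\F_p$, they are the transposed Kodaira--Spencer operators of a complex KZ connection at a $p$-th root of unity. We identify the number of independent $p$-hypergeometric solutions with the dimension of a space of square integrable forms, and give a Verlinde-type formula for it in the $\slt$ case. We show that these solutions do not in general span all solutions, and count all solutions in the hyperelliptic case.
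\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: KZ connection, $p$-curvature, Gaudin Hamiltonians, Kodaira--Spencer map, $p$-hypergeometric solutions

\noindent
{\it 2020 Mathematics Subject Classification\/}: 32G34, 14G17, 14D07, 33C70\par}

{\small\tableofcontents\par}

\section{Introduction}
\label{sec 1}

Over a field of characteristic $p$, the KZ equations are controlled by their commuting $p$-curvature operators. In this paper we describe these operators up to simultaneous conjugation and use the description to count solutions.

\smallskip

Let $\g$ be a simple Lie algebra, $V_{\la_1},\dots,V_{\la_n}$ irreducible finite-dimensional $\g$-modules, and $V$ the space of singular vectors of weight $\mu$ in their tensor product. Let $\Om\in\g\ox\g$ be the Casimir element. The KZ connection $\nabla(h)$ with fiber $V$ and parameter $h=1/\ka$ is given by
\beq
\label{kz}
\nabla_m=\der_{z_m}-h\,H_m(z),\qquad
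H_m(z)=\sum_{j\ne m}\frac{\Om^{(m,j)}-(\la_m,\la_j)}{z_m-z_j}\,,
\eeq
where $m=1,\dots,n$. We have subtracted scalars from the usual Gaudin Hamiltonians, which only twists the connection by one of rank one. For large $p$, formula \eqref{kz} makes sense over an algebraically closed field $\K$ of characteristic $p$, with any $h\in\K^\times$. The $p$-curvature operators are $C_m=(\nabla_m)^p$.

Etingof and Varchenko \cite{EV} proved that $(C_m(z))$ has the same joint spectrum as $((h-h^p)H_m(z^p))$, where $z^p=(z_1^p,\dots,z_n^p)$. This determines the operators up to conjugation where the spectrum is simple. Tarasov and Varchenko \cite{TV} produced eigenvectors by a Bethe ansatz and asked, among other things, whether all eigenvectors are obtained.

The spectrum says least when $h\in\F_p$, the case that arises by reduction from rational levels. Then all eigenvalues vanish, and finding the eigenvectors amounts to solving the KZ equations. The construction of \cite{TV} becomes that of the $p$-hypergeometric solutions of Schechtman and Varchenko \cite{SV2}. There are two basic problems about these solutions.
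\begin{itemize}
\item How many of them are independent, and what does this number mean? Varchenko \cite{V} posed this problem and solved it for a family of examples built from the vector representation of $\slt$.
\item Do they generate all solutions? For the vector representation of $\slt$ and one-dimensional integrals, Varchenko and Vologodsky \cite{VV} proved that they do, as soon as one of them is nonzero.
\end{itemize}

\smallskip

Our results hold for all $p\ge p_0$, where $p_0$ depends on $\g$ and the weights, but not on $h$ or $z$.

Let first $h\notin\F_p$. We show that for every point $z$ with distinct coordinates there is $G\in GL(V)$ such that
\beq
\label{i1}
G\,C_m(z)\,G^{-1}=(h-h^p)\,H_m(z^p),\qquad m=1,\dots,n.
\eeq
No assumption is made on the spectrum, and the critical set of the master function may be nonreduced or of positive dimension. Thus the $p$-curvature has the same eigenspaces, Jordan blocks and algebraic relations as the Gaudin model.

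Now let $h\in\F_p^\times$. Represent $h$ by an integer $a$ with $0<a<p$, and put
\[
c=a/p .
\]
The \emph{complex} KZ connection $\nabla(c)$ carries a variation of Hodge structure of weight $r$, where $r$ is the number of integration variables. Let $E_c=\bigoplus_j E_c^{j,r-j}$ be its graded bundle, with Kodaira--Spencer operators $\theta_m:E_c^{j,r-j}\to E_c^{j-1,r-j+1}$. These data are defined over $\Q$ and take only finitely many values as $c$ varies, so they can be reduced modulo $p$. We show that for every $z$ there is an isomorphism $G:V\to (E_c|_{z^p})^*$ such that
\beq
\label{i2}
G\,C_m(z)\,G^{-1}=\theta_m(z^p)^*,\qquad m=1,\dots,n.
\eeq
See Theorem \ref{thm main} for both statements.

It follows that the number of independent solutions modulo $p$ is the generic rank of $E_c/\sum_m\theta_mE_c$. In particular, the equations modulo $p$ have a full set of solutions if and only if the complex equations with $\ka=p/a$ have unitary monodromy, see Corollary \ref{cor count}.

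\smallskip

We then solve the first problem for every $\g$. At every point, the $p$-hypergeometric solutions span a space of dimension $\on{rk}E_c^{r,0}$. This is the dimension of the space of skew-invariant holomorphic $r$-forms $\eta$ with
\[
\int|\Phi|^{-2a/p}\,|\eta\wedge\bar\eta|<\infty ,
\]
where $\Phi$ is the master function, see Theorem \ref{thm hyp}. For $\slt$ with highest weights $\La_1,\dots,\La_n$, the number is the coefficient of $P_\mu$ in $P_{\La_1}\cdots P_{\La_n}$, where
\beq
\label{Pk}
\begin{gathered}
P_0=1,\qquad P_1=x,\qquad P_{k+1}=xP_k-\gamma_kP_{k-1},\\
\gamma_k=1+\lfloor kc\rfloor-\lfloor (k+1)c\rfloor\in\{0,1\},
\end{gathered}
\eeq
see Theorem \ref{thm ver}. The Verlinde numbers are a special case.

The second problem has a negative answer, even when nonzero $p$-hypergeometric solutions exist. Take $n=2g+1$ copies of the vector representation of $\slt$ and $\ka=\pm2$. There are $\binom gr$ independent $p$-hypergeometric solutions, while the number of all independent solutions is
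\beq
\label{kr}
k_r-k_{r-2},\qquad\text{where}\quad
k_r=\sum_{0\le j\le r/2}\binom{g-j}{r-2j}\binom{r-j}{j}.
\eeq
The second number is larger exactly when $r\ge3$, see Theorem \ref{thm all}.

\smallskip

We do not give an explicit value of $p_0$. Outside the last family, we have no closed formula for the rank of $E_c/\sum_m\theta_mE_c$.

\subsection{Motivating Example}

Let $\g=\slt$, and let $V$ be the $14$-dimensional space of singular vectors of weight $1$ in the seventh tensor power of the vector representation. Then $r=3$. Let $\ka=2$, so that $c=(p+1)/2p$. The ranks of $E_c^{3,0},E_c^{2,1},E_c^{1,2},E_c^{0,3}$ are
\[
1,\quad 6,\quad 6,\quad 1 .
\]
Hence there is exactly one independent $p$-hypergeometric solution. Invariance under affine changes of $z$ gives two relations,
\[
\theta_1+\dots+\theta_7=0,\qquad z_1\theta_1+\dots+z_7\theta_7=0 .
\]
So the images of the line $E_c^{3,0}$ span at most five of the six dimensions of $E_c^{2,1}$. By \eqref{i2}, the missing dimension gives a second solution of the KZ equations modulo $p$, which is not $p$-hypergeometric. By \eqref{kr} there is no third one.

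\medskip

Section \ref{sec 2} proves a comparison theorem for the Gauss--Manin connection of an arbitrary master function. Section \ref{sec 3} applies it to the KZ connection. Section \ref{sec 4} treats the $p$-hypergeometric solutions, and Section \ref{sec 5} the case $\ka=\pm2$.

\smallskip

Formula \eqref{i2} is in the spirit of Katz's formula for the $p$-curvature of a Gauss--Manin connection \cite{K2} and of its refinement by Ogus and Vologodsky \cite{OV}. In the example with $r=1$ mentioned above, Katz's formula was applied in \cite{VV}, where the case $h\notin\F_p$ was also described at nondegenerate critical points. The idea of passing to a finite neighborhood of the critical set comes from the proof of the Barannikov--Kontsevich theorem in \cite{OV}, see also \cite{Z}. In characteristic zero we rely on the geometry of the KZ connection developed in \cite{SV1,L,BBM,BFM}. The link between square integrable forms and conformal blocks goes back to \cite{R}.

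\section{\texorpdfstring{$p$}{p}-curvature of a twisted Gauss--Manin connection}
\label{sec 2}

\subsection{De Rham and Higgs direct images}
\label{sec 2.1}

Fix the following data over $\Z[1/N]$: an affine open set $S\subset\A^n$ with coordinates $z_1,\dots,z_n$; a smooth projective morphism $\pi:Y\to S$ of relative dimension $r$; a divisor $D=\bigcup D_\alpha$ with simple normal crossings relative to $S$; an invertible function $\Phi$ on $Y\setminus D$; and a finite group $\Sigma$ acting on $Y$ over $S$ and preserving $D$ and $\Phi$. Put
\[
\nu=r+n,\qquad \om=d\Phi/\Phi,\qquad \dv\Phi=\sum m_\alpha D_\alpha .
\]
Write $\Om^j$ and $\Om^j_\rel$ for the sheaves of absolute and relative $j$-forms with logarithmic poles along $D$.

Let $\K$ be an algebraically closed field of characteristic $p\nmid N$. We extend scalars to $\K$ without changing notation. Let $F:Y\to Y'$ be the relative Frobenius morphism. A prime denotes the pullback of an object from $Y$ to $Y'$, so that $F^*f'=f^p$ for a function $f$. Since the data are defined over $\F_p$, the primed data are a second copy of them, and the Frobenius morphism of $S$ is $z\mapsto z^p$.

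Let $h\in\K$ and $b=h-h^p$. For a line bundle $L$ on $Y'$, consider the de Rham complex and the Higgs complex
\[
(F^*L\ox\Om^\bullet,\ d+h\om),\qquad (L\ox\Om'^{\,\bullet},\ b\om').
\]
Here $d$ is the canonical connection on $F^*L$, and $1$-forms act by exterior multiplication. Let $\mc H^i_\dR(L)$ and $\mc H^i_\Hig(L)$ be the $i$-th direct images of the corresponding relative complexes. They are sheaves on $S$ and $S'$, respectively.

Filter the absolute complexes by the number of factors $dz_m$. The first differential of the resulting spectral sequence is the Gauss--Manin connection on $\mc H^i_\dR(L)$, and a linear map $\sum\theta_m\,dz'_m$ on $\mc H^i_\Hig(L)$. Let $C_m$ be the $p$-curvature operators of the former. If $h=0$, then
\[
\mc H^i_\Hig(L)=\bigoplus_j R^{i-j}\pi'_*(L\ox\Om'^{\,j}_\rel),
\]
and the $\theta_m$ are the Kodaira--Spencer operators.

\begin{thm}
\label{thm gen}
There is $p_0$, depending only on the data over $\Z[1/N]$, with the following property. Let $p\ge p_0$, and let $h=0$ or $h\notin\F_p$. Assume that the sheaves $\mc H^i_\dR(L)$, $\mc H^i_\Hig(L)$ are locally free for all $i$. Then for every $z^0\in S(\K)$ there are isomorphisms of fibers
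\[
\mc H^i_\dR(L)\big|_{z^0}\ \simeq\ \mc H^i_\Hig(L)\big|_{(z^0)^p}
\]
which take $C_m$ to $-\theta_m$ for all $m$. They are compatible with morphisms $L_1\to L_2$ of $\OO_{Y'}$-modules and with the action of $\Sigma$.
\end{thm}

The proof occupies the rest of the section. Fix $z^0$, put $x_m=z_m-z^0_m$, and let $X=\pi^{-1}(z^0)$.

\subsection{Inverse Cartier transform}

Our data lift to the Witt ring $W_2(\K)$. We mark lifts by a tilde. Cover $Y$ by finitely many open sets $Y_i$ carrying lifts $F_i$ of $F$ such that $F_i^*\tilde D'_\alpha=p\tilde D_\alpha$ and $F_i^*\tilde x'_m=\tilde x_m^p$. Such lifts are obtained by raising local coordinates to the $p$-th power. We take the family $(Y_i,F_i)$ to be stable under $\Sigma$.

As in \cite{DI}, there are $\OO_{Y'}$-linear maps $\zeta_i:\Om'^{\,1}\to F_*\Om^1$ on $Y_i$ and $\tau_{ij}:\Om'^{\,1}\to F_*\OO_Y$ on $Y_i\cap Y_j$, given by
\[
\zeta_i(df')=\tfrac1p\,dF_i^*\tilde f',\qquad
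\tau_{ij}(df')=\tfrac1p\,(F_i^*\tilde f'-F_j^*\tilde f').
\]
The values of $\zeta_i$ are closed forms, and
\beq
\label{coc}
\begin{gathered}
\zeta_i-\zeta_j=d\tau_{ij},\qquad \tau_{ij}+\tau_{jk}=\tau_{ik},\\
\zeta_i(dz'_m)=x_m^{p-1}dz_m,\qquad \tau_{ij}(dz'_m)=0 .
\end{gathered}
\eeq

Let $E$ be a coherent sheaf on $Y'$, and let $\theta:E\to E\ox\Om'^{\,1}$ be a linear map with commuting components. Assume that every product of $e$ components vanishes, where $e+\nu\le p$. Define a sheaf with logarithmic connection $E^\sharp$ on $Y$ as follows \cite{OV,LSZ}. On $Y_i$ it is $F^*E$ with the connection $d+\zeta_i(\theta)$. The passage from the $i$-th chart to the $j$-th is given by $\exp\tau_{ij}(\theta)$. Throughout, $\exp A=\sum_{k<p}A^k/k!$.

The next lemma is due to Ogus and Vologodsky \cite{OV} and, with logarithmic poles, to Schepler \cite{S}. We include a short proof in the manner of \cite{DI,SZ}.

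\begin{lem}
\label{lem OV}
There is an isomorphism
$H^\bullet(Y',E\ox\Om'^{\,\bullet})\simeq H^\bullet(Y,E^\sharp\ox\Om^\bullet)$
of hypercohomology, functorial in $(E,\theta)$ and compatible with $\Sigma$.
\end{lem}

\begin{proof}
Take indices $i_0,\dots,i_q$, and let $s_1,\dots,s_q$ be coordinates on the standard $q$-simplex, regarded as $\A^q$. On $(Y_{i_0}\cap\dots\cap Y_{i_q})\times\A^q$ put
\[
\tau_s=\sum_k s_k\tau_{i_ki_0},\qquad \zeta_s=\zeta_{i_0}+d\tau_s,
\]
where $d$ also differentiates the $s_k$. In the chart $i_0$, consider the map
\beq
\label{simp}
\epsilon\ox\eta_1\wedge\dots\wedge\eta_j\ \mapsto\
\exp(\tau_s(\theta))\,\epsilon\ox\zeta_s(\eta_1)\wedge\dots\wedge\zeta_s(\eta_j).
\eeq
It intertwines $\theta$ with $d+\zeta_{i_0}(\theta)$, because the forms $\zeta_s(\eta)$ are closed. By \eqref{coc}, these maps agree under restriction to faces of simplices.

The right side of \eqref{simp} has total degree at most $e-1+\nu<p$ in the $s_k$ and $ds_k$. So it can be integrated over the simplex by the rule
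\[
\int s_1^{a_1}\cdots s_q^{a_q}\,ds_1\cdots ds_q=\frac{a_1!\cdots a_q!}{(a_1+\dots+a_q+q)!}\,.
\]
By Stokes' formula, the integrals define a morphism from the Higgs complex to the sheaf \v Cech resolution of $F_*(E^\sharp\ox\Om^\bullet)$.

We check on $Y_i$ that this is a quasi-isomorphism. Projection to the \v Cech component $(i)$ turns it into $\epsilon\ox\eta\mapsto\epsilon\ox\zeta_i(\eta)$. Both sides are exact in $E$, so we may assume $\theta=0$. The map is then the tensor product of $E$ with the logarithmic Cartier quasi-isomorphism $\bigoplus_j\Om'^{\,j}[-j]\to F_*\Om^\bullet$, see \cite[Section 7]{K1}. A quasi-isomorphism of bounded complexes of vector bundles remains one after any tensor product.
\end{proof}

\subsection{Fibers as cohomology groups}

Let $T=X'\times\A^n$, with coordinates $y_1,\dots,y_n$ on the second factor. Regard $\OO_T$ as an $\OO_{Y'}$-algebra, and put
\[
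\si=b\om'-\sum_m y_m\,dz'_m\ \in\ \Gamma(T,\OO_T\ox\Om'^{\,1}).
\]
Define
\begin{align*}
\mc K_\dR&=\Big(F^*(L\ox\OO_T)\ox\Om^\bullet,\ \ d+h\om-\sum_m y_mx_m^{p-1}dz_m\Big),\\
\mc K_\Hig&=\big(L\ox\OO_T\ox\Om'^{\,\bullet},\ \ \si\big).
\end{align*}
Both are complexes of vector bundles on $T$, in degrees $0,\dots,\nu$, with $\OO_T$-linear differentials.

\begin{lem}
\label{lem fib}
Under the assumptions of Theorem \ref{thm gen}, there are natural isomorphisms
\[
H^{n+i}(T,\mc K_\dR)\simeq\mc H^i_\dR(L)\big|_{z^0},\qquad
H^{n+i}(T,\mc K_\Hig)\simeq\mc H^i_\Hig(L)\big|_{(z^0)^p}.
\]
They take multiplication by $y_m$ to $-C_m$ and to $\theta_m$, respectively.
\end{lem}

\begin{proof}
Let $\mc N=\K[x,y]/(x_1^p,\dots,x_n^p)$, with the connection $\nabla_m=\der_{z_m}-y_mx_m^{p-1}$. Filter $\mc K_\dR$ by the number of factors $dz_m$. By local freeness, the $i$-th row of the first page of the spectral sequence is the de Rham complex on $S$ of $\mc H\ox\mc N$, where $\mc H=\mc H^i_\dR(L)$.

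Give the monomial $\prod x_m^{j_m}y_m^{k_m}$ the multidegree $(p-1-j_m+pk_m)_{m}$. This is a bijection from the monomial basis of $\mc N$ to $\Z_{\ge0}^n$. The operator $\nabla_m$ takes each monomial to a nonzero multiple of the next one in direction $m$, and $\nabla_m^p=y_m$. Hence $\mc N$ is free over $\K[\nabla_1,\dots,\nabla_n]$ with generator $\prod x_m^{p-1}$.

The filtration of $\mc N$ by total degree consists of $\OO_S$-submodules. Passing to the associated graded module, we see that $\mc H\ox\mc N$ is free over $\K[\nabla_1,\dots,\nabla_n]$ on the subspace $\mc H\ox\prod x_m^{p-1}\simeq\mc H|_{z^0}$. So its de Rham complex has cohomology only in degree $n$, equal to $\mc H|_{z^0}$. On this cohomology the operator $\nabla_m^p=C_m+y_m$ is zero.

For $\mc K_\Hig$, the $i$-th row is the Koszul complex of the operators $\theta_m-y_m$ on $\mc H^i_\Hig(L)|_{(z^0)^p}\ox\K[y]$. This gives the second isomorphism.
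\end{proof}

\subsection{Truncation}

Let $J\subset\OO_T$ be the ideal generated by the components of $\si$.

\begin{lem}
\label{lem unif}
There is $e_0\ge1$, independent of $p,\K,h,z^0$, such that $(\sqrt J\,)^{e_0}\subset J$ and the complex
\beq
\label{Pe}
0\to J^e\xrightarrow{\ \si\ }J^{e+1}\ox\Om'^{\,1}\xrightarrow{\ \si\ }\cdots
\xrightarrow{\ \si\ }J^{e+\nu}\ox\Om'^{\,\nu}\to0
\eeq
is exact for all $e\ge e_0$.
\end{lem}

\begin{proof}
After rescaling $y$ we may assume $b=0$ or $b=1$. In either case $(T,\si)$ is a geometric fiber of a single family over the $\Z[1/N]$-scheme $S$. In a fixed finite system of affine charts, the zero scheme of $J$ is therefore given by equations of bounded degree in a bounded number of variables. The exponent of the radical of such an ideal is bounded independently of the field \cite{DS}. This proves the first claim.

For the second, restrict the family to an integral subscheme $S_1\subset S$. The complexes \eqref{Pe} are graded pieces of the Koszul complex of the Rees algebra $\bigoplus J^e$ with respect to its generators of degree one. The cohomology of this Koszul complex is finitely generated and is killed by these generators. Hence it vanishes in large degrees. By generic flatness, after shrinking $S_1$ the algebra $\bigoplus J^e/J^{e+1}$ is flat over $S_1$. Then all $J^e$ are flat over $S_1$ and commute with base change, so exactness passes to the fibers. Noetherian induction on $S_1$ finishes the proof.
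\end{proof}

Put $e_1=e_0+\nu(\nu+1)$ and $e_2=e_1+\nu(\nu+1)$.

\begin{lem}
\label{lem trunc}
Let $\mc K$ be $\mc K_\dR$ or $\mc K_\Hig$. Then $H^\bullet(T,\mc K)$ maps isomorphically onto the image of
\[
H^\bullet(T,\mc K/J^{e_2}\mc K)\to H^\bullet(T,\mc K/J^{e_1}\mc K).
\]
\end{lem}

\begin{proof}
Locally, multiplication by each component of $\si$ is null-homotopic on $\mc K$. For $\mc K_\Hig$ the homotopy is a contraction. For $\mc K_\dR$, note that the $p$-curvature of the connection defining it is
\[
(h^p-h)\om'+\sum y_m\,dz'_m=-\si .
\]
Let $v$ be a logarithmic coordinate vector field, so that $v^p=0$ or $v^p=v$. The operator $\nabla_v$ is null-homotopic by Cartan's formula. Hence so is the corresponding component of the $p$-curvature, which is $\nabla_v^p$ or $\nabla_v^p-\nabla_v$. These homotopies are $\OO_T$-linear.

Let $\mc Q=(\OO_T\ox\Om'^{\,\bullet},\si)$. The cone of a null-homotopic map splits, so $\mc K$ is locally a direct summand of $\mc Q\ox\mc K$. For $e\ge e_0$, the inclusion $J^{e+\nu}\mc Q\to J^e\mc Q$ factors through the exact complex \eqref{Pe}, which stays exact after tensoring with $\mc K$. Thus $J^{e+\nu}\mc K\to J^e\mc K$ is zero on cohomology sheaves. These sheaves lie in degrees $0,\dots,\nu$, so a composition of $\nu+1$ such maps is zero on hypercohomology.

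Hence both maps
\[
H^\bullet(T,J^{e_2}\mc K)\to H^\bullet(T,J^{e_1}\mc K)\to H^\bullet(T,\mc K)
\]
are zero. The vanishing of the second shows that $H^\bullet(T,\mc K)$ injects into $H^\bullet(T,\mc K/J^{e_1}\mc K)$. The vanishing of the first shows that every class coming from $\mc K/J^{e_2}\mc K$ lifts to $\mc K$.
\end{proof}

\subsection{The master function near its critical set}

Let $e=e_2$. The sheaf $\OO_T/J^e$ is coherent on $Y'$, and any $e$ components of $\si$ have zero product on it. Put $\mc B=F^*(\OO_T/J^e)$.

\begin{lem}
\label{lem gauge}
Let $h=0$ or $h\notin\F_p$. Assume that $p>\nu e_0e+\nu$ and $p>|m_\alpha|$ for all $\alpha$. Then there is a $\Sigma$-equivariant $\mc B$-linear isomorphism of connections
\[
(\OO_T/J^e,\si)^\sharp\ \simeq\ \Big(\mc B,\ d+h\om-\sum_m y_mx_m^{p-1}dz_m\Big).
\]
\end{lem}

\begin{proof}
By \eqref{coc}, the terms containing $y$ are the same on both sides. So we need units $G_i$ of $\mc B$ on $Y_i$ such that
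\beq
\label{Gi}
dG_i/G_i=b\,\zeta_i(\om')-h\om,\qquad G_i=G_j\exp\big(b\,\tau_{ij}(\om')\big).
\eeq
If $h=0$, take $G_i=1$. Let $h\notin\F_p$, so that $b\ne0$. The support of $\mc B$ is the set of points of $X$ at which $\om$ vanishes as a section of $\Om^1_\rel$. It suffices to construct $G_i$ near one connected component $Z$ of this set. We give $Z$ the reduced structure. Since $Z$ is projective, its regular functions are constant.

\smallskip
\emph{Step 1: removing the critical value.}
The residue of $\om$ along $D_\alpha$ is $m_\alpha$. So $Z$ meets only components with $m_\alpha=0$, and $\Phi$ is a unit near $Z$. Hence $\Phi|_Z$ is a nonzero constant $\Phi_0$. Likewise $\om|_Z=\sum\xi_m\,dz_m$ in $\Om^1|_Z$, with constants $\xi_m$. Put
\[
\phi=\Phi_0\Big(1+\sum\xi_mx_m\Big),\qquad u=\Phi/\phi-1 .
\]
Then $\om=d\phi/\phi+du/(1+u)$. Both $u$ and the section $du$ of $\Om^1$ vanish at all points of $Z$.

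Lift $\phi$ to $W_2(\K)$. This gives a lift $\tilde u$. Define functions $\delta_i$ by $F_i^*\tilde u'=\tilde u^p+p\delta_i$. Then
\beq
\label{del}
\zeta_i(du')=u^{p-1}du+d\delta_i,\qquad \tau_{ij}(du')=\delta_i-\delta_j .
\eeq
By the second formula, the $\delta_i$ agree on $Z$. So they are all equal on $Z$ to one constant $\delta_Z$.

\smallskip
\emph{Step 2: the functions $\delta_i-\delta_Z$ can be exponentiated.}
Let $\mathfrak n$ be the ideal of functions vanishing to order at least $p$ at every closed point of $Z$. The components of $\zeta_i(du')$ and of $u^{p-1}du$ lie in $\mathfrak n$. By \eqref{del}, so do the components of $d\delta_i$. Expand $\delta_i$ at a point of $Z$ in coordinates adapted to $D$. A monomial of degree between $1$ and $p-1$ would give a nonzero term of degree less than $p$ in some component of $d\delta_i$. Therefore $\delta_i-\delta_Z\in\mathfrak n$.

A function vanishing to order $\nu p$ at a point lies in the ideal generated by the $p$-th powers of the local coordinates. So an element of $\mathfrak n^\nu$, viewed as a section of the vector bundle $F_*\OO_Y$, vanishes at all closed points of the reduced scheme $Z'$. It follows that $\mathfrak n^\nu\mc B\subset\sqrt J\,\mc B$ near $Z$, and $\mathfrak n^{\nu e_0e}\mc B=0$ by Lemma \ref{lem unif}. In particular $\mathfrak n^{p-1}\mc B=0$. Hence the rules $\exp(A+B)=\exp A\exp B$ and $d\exp A=\exp A\,dA$ hold in $\mc B$ for $A,B\in\mathfrak n$.

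\smallskip
\emph{Step 3: the remaining factors.}
Consider the closed forms
\[
\eta_1=b\sum\xi_m^px_m^{p-1}dx_m-h\,\frac{d\phi}\phi\,,\qquad
\eta_2=\Big(\frac{b\,u^{p-1}}{1+u^p}-\frac h{1+u}\Big)du
\]
over the rings $\K[x]/(x_1^p,\dots,x_n^p)$ and $\K[u]/(u^{p(p-1)})$, respectively. Both rings map to $\mc B$, the second because $u^p\in\mathfrak n$. By the formula $(\der+f)^p=f^p+\der^{p-1}f$, the $p$-curvatures of $d+\eta_1$ and $d+\eta_2$ have components
\[
(h-h^p-b)\,\xi_m^p=0,\qquad (h-h^p-b)/(1+u^p)=0 .
\]
So there are units $g_1,g_2$ in these rings with $dg_k/g_k=\eta_k$. Indeed, for $\nabla=d-\eta_1$ one may take $g_1=\prod\nabla_m^{p-1}(\prod x_m^{p-1})$, and similarly for $g_2$. Put
\[
G_i=g_1\,g_2\,\exp\frac{b\,(\delta_i-\delta_Z)}{1+u^p}\,.
\]
Formulas \eqref{coc} and \eqref{del} give \eqref{Gi}. We use the same lift of $\phi$ for all components in one $\Sigma$-orbit, which makes the construction equivariant.
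\end{proof}

\subsection{Proof of Theorem \ref{thm gen}}

Tensor the isomorphism of Lemma \ref{lem gauge} with $F^*L$. For $e=e_2$, and by reduction for $e=e_1$, it identifies $\mc K_\dR/J^e\mc K_\dR$ with the de Rham complex of $(L\ox\OO_T/J^e,\si)^\sharp$. The Higgs complex of $(L\ox\OO_T/J^e,\si)$ is $\mc K_\Hig/J^e\mc K_\Hig$. Lemma \ref{lem OV} gives
\[
H^\bullet(T,\mc K_\dR/J^e\mc K_\dR)\simeq H^\bullet(T,\mc K_\Hig/J^e\mc K_\Hig),\qquad e=e_1,e_2 .
\]
These isomorphisms commute with multiplication by $y_m$, with reduction from $e_2$ to $e_1$, with morphisms of line bundles, and with $\Sigma$. The theorem now follows from Lemmas \ref{lem trunc} and \ref{lem fib}. \qed

\section{KZ connection}
\label{sec 3}

\subsection{Master function}

Normalize the invariant form on $\g$ so that short roots have square length $2$. Let $n\ge2$, let $\la_1,\dots,\la_n,\mu$ be dominant integral weights, and write
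\[
\la_1+\dots+\la_n-\mu=\beta_1+\dots+\beta_r ,\qquad r\ge1,
\]
where the $\beta_i$ are simple roots and equal roots are listed consecutively. Let $W$ be the subspace of weight $\mu$ in $V_{\la_1}\ox\dots\ox V_{\la_n}$, and $V\subset W$ the subspace of singular vectors. The master function is
\[
\Phi(t,z)=\prod_{i<j}(t_i-t_j)^{(\beta_i,\beta_j)}\prod_{i,m}(t_i-z_m)^{-(\beta_i,\la_m)} .
\]
It is invariant under the group $\Sigma$ of permutations of $t_1,\dots,t_r$ preserving the map $i\mapsto\beta_i$. The \emph{skew part} of a $\Sigma$-module is its isotypic component for the sign character.

Let $S\subset\A^n$ be the complement of the diagonals. Let $U\subset\A^r\times S$ be the complement of all hyperplanes $t_i=t_j$ and $t_i=z_m$. Put
\[
Y=\overline M_{0,n+r+1}\times_{\overline M_{0,n+1}}S,\qquad D=Y\setminus U,
\]
where $z\in S$ is sent to $(\mathbb P^1;z_1,\dots,z_n,\infty)$. These data satisfy the assumptions of Section \ref{sec 2.1}. We fix forms of $V\subset W$ over $\Z[1/N]$, and we shall enlarge $N$ finitely many times.

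\subsection{Integral representation}

We begin in characteristic zero. Let $A^\bullet$ be the Orlik--Solomon algebra, generated by the relative forms $d\log(t_i-t_j)$ and $d\log(t_i-z_m)$. It does not depend on $z$. By \cite{ESV},
\beq
\label{esv}
\pi_*\Om^j_\rel=A^j\ox\OO_S,\qquad R^q\pi_*\Om^j_\rel=0\quad\text{for } q>0 .
\eeq
Put $H=A^r/(\om\wedge A^{r-1})$. Lift $\eta\in A^r$ to a combination of products of absolute $d\log$ forms. The class of $\om\wedge\eta$ has the form $\sum dz_m\wedge\Theta_m\eta$, where $\Theta_m(z)\in\on{End}H$. The lift is closed. Hence the Gauss--Manin connection of $d+h\om$ on $H\ox\OO_S$ is $\der_{z_m}+h\Theta_m$, and the operators $\theta_m$ of the Higgs complex with differential $b\om$ are $b\,\Theta_m$.

Call a nonzero rational number $c$ \emph{admissible} if $cm_\alpha\notin\Z$ whenever $m_\alpha\ne0$. Let $\mathbb L_c$ be the unitary local system of flat sections of $d-c\om$ on $U$. If $c$ is admissible, the complexes $\Om_\rel^\bullet(-D)$ and $\Om_\rel^\bullet$ with differential $d-c\om$ compute the cohomology of $\mathbb L_c$ on a fiber $U_z$ with and without compact supports \cite{D1}. In particular $H^r(U_z,\mathbb L_c)=H$.

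Let $w(t,z)$ be the $W$-valued weight function of \cite{SV1}. For $v^*\in W^*$, the form $v^*(w)\,dt$ lies in the skew part of $A^r$, where $dt=dt_1\wedge\dots\wedge dt_r$.

\begin{thm}[\cite{SV1,L,BBM,BFM}]
\label{thm ir}
${}$
\begin{enumerate}
\item[(i)] The class of $v^*(w)\,dt$ in $H$ depends only on $v^*|_V$, and the resulting map $V^*\to H$ is injective.
\item[(ii)] The operator $\Theta_m$ preserves $V^*$ and acts on it as the transposed Gaudin Hamiltonian $H_m^*$.
\item[(iii)] For admissible $c$, the subspace $V^*\subset H$ is the skew part of the image of $H^r_{\mathrm{cpt}}(U_z,\mathbb L_c)\to H^r(U_z,\mathbb L_c)$.
\end{enumerate}
\end{thm}

The map and statement (ii) are from \cite{SV1}. Injectivity and (iii) are proved in \cite{L,BBM} for $\mu=0$, and in the appendix of \cite{BFM} for all $\mu$.

For a parameter $s$, consider the map
\beq
\label{Psi}
R^r\pi_*\big(\Om^\bullet_\rel(-D),\,sd+\om\big)\to R^r\pi_*\big(\Om^\bullet_\rel,\,sd+\om\big),
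\eeq
and let $\Psi(s)$ be its skew part. Up to a rescaling of the differential, $s=1/h$ gives de Rham complexes and $s=0$ gives Higgs complexes.

\begin{lem}
\label{lem Psi}
For large $p$ and all $s\in\K$, all direct images of the two complexes in \eqref{Psi} are free and commute with specialization of $s$ and $z$. The target of \eqref{Psi} is $H\ox\OO_S$, and the image of $\Psi(s)$ lies in $V^*\ox\OO_S$.
\end{lem}

\begin{proof}
By \eqref{esv} and Serre duality, $R^q\pi_*\Om^j_\rel(-D)$ vanishes for $q\ne r$ and is dual to $A^{r-j}\ox\OO_S$ for $q=r$. Since $d$ is zero on $A^\bullet$, the direct images are computed by the constant complex $(A^\bullet,\om)$ and its dual. After enlarging $N$, this holds over $\Z[1/N][s]$, and the cohomology of $(A^\bullet,\om)$ and the module $H/V^*$ are free. The composition of $\Psi(s)$ with the projection to $H/V^*$ vanishes at $s=-1/c$ for all admissible $c$, by Theorem \ref{thm ir}(iii). So it vanishes identically.
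\end{proof}

\subsection{Kodaira--Spencer operators}
\label{sec KS}

For admissible $c\in(0,1)$, define line bundles $L_!\subset L_*$ on $Y$ by
\beq
\label{LL}
L_!=\OO\big(\lceil-c\dv\Phi\rceil-D\big),\qquad L_*=\OO\big(\lfloor-c\dv\Phi\rfloor\big).
\eeq
The residues of $d-c\om$ on them lie in $(0,1]$ and $[0,1)$, respectively.

We recall the Hodge theory of $\mathbb L_c$, which follows from \cite{D2} applied to a cyclic cover, see \cite[Section 3]{EsV}. The logarithmic de Rham complexes of $L_!$ and $L_*$ compute cohomology with and without compact supports. Their filtrations by the degree of forms degenerate at the first page and give the Hodge filtrations. The map in Theorem \ref{thm ir}(iii) is strict for these filtrations, and its image is a polarized complex variation of Hodge structure of weight $r$.

Thus $V^*\ox\OO_S$, with the connection $\der_{z_m}-cH_m^*$, is such a variation. The Shapovalov form identifies it with the complex KZ connection $\nabla(c)$. Its graded bundle is $E_c=\bigoplus_jE_c^{j,r-j}$, where $E_c^{j,r-j}$ is the skew part of the image of
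\beq
\label{Ec}
R^{r-j}\pi_*(L_!\ox\Om^j_\rel)\to R^{r-j}\pi_*(L_*\ox\Om^j_\rel).
\eeq
We have $\on{rk}E_c=\dim V$. The Kodaira--Spencer operators $\theta_m$ on $E_c$ are induced by those of Section \ref{sec 2.1}.

The bundles \eqref{LL} change only when $c$ crosses a fraction with denominator $m_\alpha$. So there are finitely many pairs $(L_!,L_*)$, and they are defined over $\Z[1/N]$. We enlarge $N$ so that, for each pair, all direct images of $L_!\ox\Om^j_\rel$ and $L_*\ox\Om^j_\rel$, and the cokernels of \eqref{Ec}, are locally free. Then $(E_c,\theta)$ is defined over $\Z[1/N]$, and its formation commutes with base change.

\subsection{Jordan form of the \texorpdfstring{$p$}{p}-curvature}

\begin{thm}
\label{thm main}
There is $p_0$, depending only on $\g,\la_1,\dots,\la_n,\mu$, such that the following holds for all $p\ge p_0$, $h\in\K^\times$ and $z\in S(\K)$. Let $C_1,\dots,C_n$ be the $p$-curvature operators of the KZ connection $\nabla(h)$.
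\begin{enumerate}
\item[(i)] If $h\notin\F_p$, the operators $C_m(z)$ are simultaneously conjugate to the operators $(h-h^p)H_m(z^p)$.
\item[(ii)] If $h$ is the residue of an integer $a$ with $0<a<p$, the operators $C_m(z)$ are simultaneously conjugate to the transposes of the Kodaira--Spencer operators $\theta_m(z^p)$ of $E_{a/p}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the following standard fact. If a line bundle $M$ with a flat logarithmic connection has nonzero residue along $D_\alpha$, then $M(-D_\alpha)\subset M$ induces a quasi-isomorphism of relative de Rham complexes. Indeed, let $x$ be a local equation of $D_\alpha$. On the quotient complex, the Lie derivative along $x\der_x$ is null-homotopic and equals multiplication by the residue.

By Theorem \ref{thm ir}(ii), the Gauss--Manin connection of $d+h\om$ on $V^*\ox\OO_S$ is dual to $\nabla(h)$. So its $p$-curvature operators are $-C_m^*$.

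\smallskip
We prove (ii) first. The number $c=a/p$ is admissible, since $p>|m_\alpha|$. Let $B=-a\dv\Phi$. Multiplication by $\Phi^a$ identifies $(\OO,d+h\om)$ with $(\OO(B),d)$. Regard $L_!$ and $L_*$ as bundles on $Y'$. Then
\beq
\label{incl}
\begin{gathered}
F^*L_!=\OO\big(p\lfloor(B-D)/p\rfloor\big)\subset\OO(B-D),\\
F^*L_*=\OO\big(p\lfloor B/p\rfloor\big)\subset\OO(B).
\end{gathered}
\eeq
The residue of $d$ on $\OO(\sum k_\alpha D_\alpha)$ along $D_\alpha$ is $-k_\alpha$. So both inclusions induce quasi-isomorphisms. They identify $\Psi(1/h)$ with the skew part of $\mc H^r_\dR(L_!)\to\mc H^r_\dR(L_*)$, formed with parameter $0$ in place of $h$.

Theorem \ref{thm gen} applies by Lemma \ref{lem Psi} and Section \ref{sec KS}. It identifies the image of $\Psi(1/h)$ at $z$ with $E_c|_{z^p}$, and the $p$-curvature operators with $-\theta_m$. This image lies in $V^*$ and has dimension $\dim V$, so it equals $V^*$. This proves (ii).

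\smallskip
Now let $h\notin\F_p$. For $0<k<p$ the elements $hm_\alpha+k$ are nonzero. So the inclusion $F^*\OO(-D')=\OO(-pD)\subset\OO(-D)$ induces a quasi-isomorphism for $d+h\om$. Apply Theorem \ref{thm gen} to $\OO(-D')\to\OO$. It identifies the image of $\Psi(1/h)$ at $z$ with the image of $\Psi(0)$ at $z^p$, and the $p$-curvature operators with $-(h-h^p)\Theta_m(z^p)$.

In particular, the rank of $\Psi(1/h)$ at $z$ is the same for all $h\notin\F_p$. So it is the maximal rank in the family $\Psi(s)$. By the first part of the proof, $\Psi(1)$ has rank $\dim V$. Hence, by Lemma \ref{lem Psi}, both images equal $V^*$. Therefore the operators $-C_m(z)^*$ are simultaneously conjugate to $-(h-h^p)H_m(z^p)^*$. This proves (i).
\end{proof}

\begin{cor}
\label{cor diag}
For large $p$ and every $h\notin\F_p$, the operators $C_m(z)$ are simultaneously diagonalizable for generic $z$.
\end{cor}

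\begin{proof}
For real $z$, the operators $H_m(z)$ are symmetric for the positive definite Shapovalov form. So each $H_m$ is annihilated by a separable polynomial over $\Q(z)$. This remains true modulo large $p$.
\end{proof}

By the \emph{number of flat sections} of a connection we mean the dimension over $\K(z^p)$ of its space of rational flat sections. Multiplying by $p$-th powers, one can always choose a basis of polynomial sections.

\begin{cor}
\label{cor count}
Let $p$ be large, $0<a<p$ and $c=a/p$.
\begin{enumerate}
\item[(i)] The number of flat sections of $\nabla(a)$ in characteristic $p$ equals the generic rank of $E_c/\sum_m\theta_mE_c$ over $\C$.
\item[(ii)] This number equals $\dim V$ if and only if the monodromy of the complex connection $\nabla(c)$ preserves a positive definite Hermitian form.
\end{enumerate}
\end{cor}

\begin{proof}
By Cartier's theorem \cite[Theorem 5.1]{K1}, the number of flat sections is the generic dimension of $\bigcap\ker C_m$. By Theorem \ref{thm main}(ii), it is the generic rank of $E_c/\sum\theta_mE_c$ over $\K$. There are finitely many pairs $(E_c,\theta)$, so for large $p$ this rank is the same as over $\C$.

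If all $\theta_m$ vanish, the Hodge metric is flat. Conversely, let the monodromy be unitary. A polarized complex variation is a direct sum of variations with irreducible monodromy, and an irreducible local system carries at most one such variation up to a shift of types \cite[Proposition 1.13]{D3}. So each summand has a single Hodge type, and all $\theta_m$ vanish.
\end{proof}

\section{\texorpdfstring{$p$}{p}-hypergeometric flat sections}
\label{sec 4}

In this section $p$ is large, $h=a$ with $0<a<p$, and $c=a/p$.

\subsection{Square integrable forms}

Consider the rational function
\[
I(t,z)=\der_{t_1}^{p-1}\cdots\der_{t_r}^{p-1}\big(\Phi^a\,w\big).
\]
It takes values in $V$ and satisfies the KZ equations in $z$, see \cite{SV2} and \cite[Sections 2 and 4]{TV}. Clear its denominator by the $p$-th power of a product of factors $t_i-t_j$, $t_i-z_m$, and expand in powers of $t$. The coefficients are the \emph{$p$-hypergeometric flat sections}. At a point $z$ they span the same subspace $V^{\mathrm{hyp}}_z\subset V$ as the vectors $I(t,z)$, $t\in U_z(\K)$.

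\begin{thm}
\label{thm hyp}
For every $z\in S(\K)$ we have $\dim V^{\mathrm{hyp}}_z=\on{rk}E_c^{r,0}$. This number is the dimension of the space of skew-invariant regular $r$-forms $\eta$ on a complex fiber of $U$ such that
\beq
\label{L2}
\int|\Phi|^{-2c}\,|\eta\wedge\bar\eta|<\infty .
\eeq
\end{thm}

\begin{proof}
Let $X=\pi^{-1}(z)$. The Cartier operator on $U_z$ sends $f\,dt$ to
$(-1)^r(\der_{t_1}^{p-1}\cdots\der_{t_r}^{p-1}f)\,dt'$. So $\dim V_z^{\mathrm{hyp}}$ is the rank of the map sending $v^*\in V^*$ to the Cartier image of $\Phi^av^*(w)\,dt$.

On the top cohomology sheaf of the de Rham complex, the Cartier operator gives the vertical edge maps in the commutative square
\[
\begin{array}{ccc}
H^r(X,F^*L_!\ox\Om^\bullet_\rel)&\longrightarrow&H^r(X,F^*L_*\ox\Om^\bullet_\rel)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
H^0(X',L_!\ox\Om'^{\,r}_\rel)&\longrightarrow&H^0(X',L_*\ox\Om'^{\,r}_\rel).
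\end{array}
\]
Take skew parts. By the proof of Theorem \ref{thm main}(ii), the image of the top arrow is $V^*$. The inclusions \eqref{incl} are equalities on $U_z$. So the right arrow restricts on $V^*$ to the map whose rank we want.

The left arrow is surjective. Indeed, Lemma \ref{lem OV} for $X$, with $E=L_!$ and $\theta=0$, gives a section of it; this is the decomposition theorem of \cite{DI}. The bottom arrow is injective. Hence the rank is the dimension of the skew part of $H^0(X',L_!\ox\Om'^{\,r}_\rel)$, which is $\on{rk}E_c^{r,0}$.

Finally, the sections of $L_!\ox\Om^r_\rel$ are the forms $\eta$ with $\on{ord}_{D_\alpha}\eta\ge\lfloor cm_\alpha\rfloor$ for all $\alpha$. This inequality is equivalent to $\on{ord}_{D_\alpha}\eta-cm_\alpha>-1$, which over $\C$ is condition \eqref{L2}.
\end{proof}

Combining the theorem with Corollary \ref{cor count}(i), we obtain a criterion for completeness.

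\begin{cor}
\label{cor crit}
The $p$-hypergeometric sections span all flat sections of $\nabla(a)$ if and only if, over $\C$, the bundle $E_c$ is generically generated by $E_c^{r,0}$ under the Kodaira--Spencer operators.
\end{cor}

\subsection{A Verlinde-type formula}

Let $\g=\slt$, with highest weights $\La_1,\dots,\La_n\in\Z_{\ge0}$ and $\mu=\La_1+\dots+\La_n-2r\ge0$. The polynomials $P_k$ of \eqref{Pk} form a basis of $\Z[x]$.

\begin{thm}
\label{thm ver}
The dimension of $V_z^{\mathrm{hyp}}$ is the coefficient of $P_\mu$ in the expansion of $P_{\La_1}\cdots P_{\La_n}$ in this basis.
\end{thm}

\begin{proof}
We use the factorization theorem of Belkale, Fakhruddin and Mukhopadhyay \cite[Sections 1.1 and 1.2]{BFM}. Fix $c$, and define a product on the free $\Z[q]$-module with basis $[k]$, $k\ge0$, by taking as structure constants the Hodge polynomials $\sum_j\on{rk}E_c^{j,r-j}\,q^j$ of the two-point KZ variations. Their theorem says that this product is associative and commutative, with unit $[0]$, and that the Hodge polynomial of the $n$-point variation is the coefficient of $[\mu]$ in $[\La_1]\cdots[\La_n]$. Only weights at most $\sum\La_m$ occur below. So for large $p$ the number $c$ is admissible for all variations involved.

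We compute $[k]\cdot[1]$. The coefficient of $[k+1]$ is $1$, since there are no integration variables. For the coefficient of $[k-1]$ there is one variable, $\Phi=t^{-k}(t-1)^{-1}$, and the variation has rank one. The bundle $L_!\ox\Om^1_\rel$ on $\mathbb P^1$ has degree
\[
-2-\lfloor-kc\rfloor-\lfloor-c\rfloor-\lfloor(k+1)c\rfloor=\gamma_k-1 .
\]
So $\on{rk}E_c^{1,0}=\gamma_k$, and
\[
[k]\cdot[1]=[k+1]+q^{\gamma_k}[k-1].
\]
By this recursion, the coefficient of $[\mu]$ in $[\La_1]\cdots[\La_n]$ is a universal homogeneous polynomial of degree $r$ in the quantities $q^{\gamma_k}$. Since $\gamma_k\in\{0,1\}$, its coefficient of $q^r$ is obtained by replacing each $q^{\gamma_k}$ with $\gamma_k$. This replacement turns $[k]$ into $P_k$. It remains to apply Theorem \ref{thm hyp}.
\end{proof}

\begin{exmp}
Put $\ell=\lceil p/a\rceil-2$. Then $\gamma_1=\dots=\gamma_\ell=1$ and $\gamma_{\ell+1}=0$. The polynomials $P_k$ with $k>\ell$ span the ideal generated by the Chebyshev polynomial $P_{\ell+1}$, and the quotient is the fusion ring of level $\ell$. So if $\La_1,\dots,\La_n,\mu\le\ell$, the number of independent $p$-hypergeometric sections is the dimension of the space of conformal blocks of level $\ell$. If $\ka\ge2$ is an integer and $p\equiv-1\pmod\ka$, then $\ell=\ka-2$ for large $p$.
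\end{exmp}

\begin{exmp}
\label{ex path}
Let $\La_1=\dots=\La_n=1$. Then $\dim V_z^{\mathrm{hyp}}$ is the number of walks on $\Z_{\ge0}$ from $0$ to $n-2r$, with $n$ steps $\pm1$, in which a step $k\to k-1$ is allowed only if $\lfloor ka/p\rfloor=\lfloor(k+1)a/p\rfloor$.
\end{exmp}

\section{All flat sections in the hyperelliptic case}
\label{sec 5}

Let $\g=\slt$, $n=2g+1$, $\La_1=\dots=\La_n=1$ and $\ka=\pm2$. For $0\le r\le g$, let $\mc V_r$ be the KZ connection on the singular vectors of weight $n-2r$. Define $k_r$ by \eqref{kr}, with $k_r=0$ for $r<0$.

\begin{thm}
\label{thm all}
For large $p$, the number of flat sections of $\mc V_r$ is $k_r-k_{r-2}$, and the number of independent $p$-hypergeometric sections is $\binom gr$. The $p$-hypergeometric sections span all flat sections if and only if $r\le2$.
\end{thm}

\subsection{Exterior powers}

\begin{lem}
\label{lem wedge}
For large $p$ there is an isomorphism of connections
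\[
{\textstyle\bigwedge^r}\mc V_1\simeq\mc V_r\oplus{\textstyle\bigwedge^{r-2}}\mc V_1 .
\]
\end{lem}

\begin{proof}
Work first over $\C$. For generic $\ka$, the monodromy of $\mc V_r$ is, up to a character, the Jones representation of the diagram $(n-r,r)$ with parameter $e^{\pm2\pi i/\ka}$, see \cite{Ko}. Let $H_1$ be the first homology of the hyperelliptic curve branched at $z_1,\dots,z_n,\infty$. By \cite[Theorem 1.2]{EJ}, when the parameter is $-1$ the Jones representation becomes the primitive part of $\bigwedge^rH_1$. This is irreducible under the pure braid group, whose image has finite index in $Sp_{2g}(\Z)$, see \cite{A}.

By continuity of traces, the monodromy of $\mc V_r$ at $\ka=\pm2$ is this representation times a character. The residues of $\mc V_r$ have integer eigenvalues, so its monodromy around each diagonal is unipotent. The same is true for $H_1$. Hence the character is trivial on the pure braid group.

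This gives the required isomorphism of local systems. The connections have regular singularities, so the isomorphism is algebraic \cite{D1}. It is defined over a finitely generated ring, and therefore specializes to every sufficiently large characteristic.
\end{proof}

\subsection{Kernel of the \texorpdfstring{$p$}{p}-curvature}

Let $B$ be the space of polynomials of degree less than $g$. For $x\in\K$, let $\on{ev}_x\in B^*$ be evaluation at $x$. Define an operator $\vartheta(x)$ on $B\oplus B^*$ by
\[
\vartheta(x)f=f(x)\on{ev}_x\quad\text{for } f\in B,\qquad \vartheta(x)B^*=0 .
\]

\begin{lem}
\label{lem ker}
The common kernel of the operators $\vartheta(x)$, $x\in\K$, acting as derivations on $\bigwedge^r(B\oplus B^*)$, has dimension $k_r$.
\end{lem}

\begin{proof}
The kernel is the sum of its intersections with the spaces $\bigwedge^jB\ox\bigwedge^{r-j}B^*$. Put $i=g-r+j$, and identify $\bigwedge^{r-j}B^*$ with $\bigwedge^iB$. Up to sign, exterior multiplication by $\on{ev}_x$ becomes contraction with $\on{ev}_x$.

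An element of $\bigwedge^jB\ox\bigwedge^iB$ is a polynomial $f(s_1,\dots,s_j;u_1,\dots,u_i)$, skew-symmetric in each group of variables and of degree less than $g$ in each variable. Up to sign, $\vartheta(x)$ is the substitution $s_1=u_1=x$; it is zero if one of the groups is empty. So $f$ lies in the common kernel exactly when
\[
f=f_0\,\prod_{k<l}(s_k-s_l)\prod_{k<l}(u_k-u_l)\prod_{k,l}(s_k-u_l),
\]
where $f_0$ is symmetric in each group and has degree at most $g-i-j=r-2j$ in each variable. The space of such $f_0$ is zero if $2j>r$. Otherwise its dimension is
\[
\binom{r-2j+j}{j}\binom{r-2j+i}{i}=\binom{r-j}{j}\binom{g-j}{r-2j}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm all}}

We have $a=(p\pm1)/2$. Consider first $r=1$, and put $P(t)=\prod(t-z_m)$. Then $\Phi=1/P$ and $L_!=L_*=\OO(-(g+1)\infty)$. So
\[
E_c^{1,0}=\{f\,dt/P\mid f\in B\},\qquad
(E_c^{0,1})^*=\{f\,dt\mid f\in B\},
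\]
the second equality by Serre duality. The Kodaira--Spencer class of $\der_{z_m}$ is represented, up to sign, by the vector field $\der_t$ on a punctured neighborhood of $z_m$. Hence
\[
\big\langle\theta_m(f_1\,dt/P),\,f_2\,dt\big\rangle
=\pm\on{Res}_{t=z_m}\frac{f_1f_2\,dt}P=\pm\frac{f_1(z_m)f_2(z_m)}{P'(z_m)}\,.
\]
By Theorem \ref{thm main}(ii), the $p$-curvature operators of $\mc V_1$ are simultaneously conjugate to nonzero multiples of the operators $\vartheta(z_m^p)$. This agrees with \cite{VV}.

The $p$-curvature acts on $\bigwedge^r\mc V_1$ by derivations. The operator $\vartheta(x)$ is a polynomial in $x$ of degree at most $2g-2<n$. So the operators $\vartheta(z_m^p)$ span all $\vartheta(x)$. By Lemma \ref{lem ker}, the number of flat sections of $\bigwedge^r\mc V_1$ is $k_r$. Lemma \ref{lem wedge} gives the first statement.

For $a=(p+1)/2$ and $k\le n$, we have $\gamma_k=1$ exactly for even $k$. So the walks of Example \ref{ex path} may go down only at steps $3,5,\dots,2g+1$. For $a=(p-1)/2$, they may go down only at steps $2,4,\dots,2g$. In both cases any $r$ of these $g$ steps can be chosen. This gives $\binom gr$.

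Finally,
\[
k_r-k_{r-2}-\binom gr=\sum_{1\le j\le r/2}
\binom{g-j}{r-2j}\binom{r-j-1}{j-1}\,\frac{(r-2j)(g-r+1)}{j\,(g-r+j+1)}\,.
\]
The sum is zero for $r\le2$ and positive for $3\le r\le g$. \qed

\begin{exmp}
Let $r=g$. There is exactly one independent $p$-hypergeometric section. For $g=1,\dots,7$, the number of all flat sections is $1,\,1,\,2,\,4,\,8,\,17,\,37$.
\end{exmp}

\end{document}
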